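# A Fixed Ensemble of Degree Three Achieves the Capacity of the Erasure Channel under Iterative Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known capacity-achieving constructions for iterative decoding on the binary erasure channel (BEC) are sequences of ensembles. As the gap to capacity vanishes, a design parameter such as the maximal degree or the coupling width tends to infinity. We show that no such limit is needed. For every rate, we give one binary ensemble, built from three small components of degree-3 nodes, whose iterative decoding threshold is *equal* to the Shannon limit. Decoding takes at most 17/8 XOR operations per code bit and is started by a vanishing fraction of pilot bits. Over every field with more than two elements, any sequence of cubic graphs of growing girth gives explicit rate-1/2 codes with zero gap. A vanishing modification of the binary ensemble gives systematic codes with linear-time encoding, vanishing block erasure probability and gap $O(n^{-1/2}\ln^2 n)$. With further degree-3 nodes, the same construction approaches capacity on all binary memoryless symmetric channels simultaneously.

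## 1 Introduction

The BEC is the channel on which iterative decoding is best understood. Luby et al. [1] showed that low-density parity-check (LDPC) codes approach its capacity, and a systematic theory of such sequences followed [2]. Their average degree must grow like the logarithm of the inverse gap to capacity [3].

Pfister, Sason and Urbanke [4] avoided this growth by introducing punctured state bits. Pfister and Sason [5] then constructed systematic accumulate-repeat-accumulate (ARA) codes with bounded complexity. In both works the *average* degree is bounded. The degree distributions still have infinite support, and truncating them leaves a positive gap.

Spatial coupling [6] later made it possible to bound the *maximal* degree. Coupled MacKay-Neal ensembles of fixed degrees achieve capacity on the BEC [7] and, by a recent result of Kasai [8], on all binary memoryless symmetric (BMS) channels. There the coupling width and the chain length tend to infinity. Uncoupled MacKay-Neal ensembles achieve capacity under MAP decoding [9], but this does not give an iterative decoder.

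These results leave a basic question open. Can one fixed ensemble, with finitely many kinds of nodes, have no gap to capacity under iterative decoding? We know of no earlier example with rate strictly between 0 and 1. Our main result, Theorem 1, gives one for every rate. At rate one-half, its density evolution on a BEC with erasure probability $\varepsilon$ is

$$z_{l+1}=z_l-\left(\tfrac12-\varepsilon\right)z_l(1-z_l).$$

The construction rests on the identity

$$\tfrac12 z^2+\tfrac12\left(2z-z^2\right)=z. \tag{1}$$

This is the conservation law of Arıkan's polarization [10], and it also marks the critical point of random series-parallel graphs [11]. We use it in a single random graph, with no recursion. Repetition and parity nodes are mixed in equal proportions, so that every erasure probability is a fixed point. The code bits are then attached in a way that preserves this balance exactly at capacity.

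The ensemble also bears on the other two concerns of [5], finite block lengths and general channels. Theorem 3 gives a gap of order $n^{-1/2}\ln^2n$ with a constant number of operations per bit. For comparison, LT codes [12] reach this order with logarithmically many operations per symbol, and polar codes approach the exponent $1/2$ as their kernel grows [13]. Theorem 4 gives the universality known for coupled codes [6], without coupling.

Section 2 describes the ensemble and its density evolution. Section 3 proves that the gap is zero and gives the explicit construction. Sections 4 and 5 treat finite lengths and general channels, and Section 6 concludes. Two probabilistic lemmas are proved in the appendices.

## 2 The Balanced Ensemble

This section defines the ensemble and computes its density evolution (DE). It then explains the outcome by the graph reduction of [5].

### 2.1 Description of the Ensemble

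A code is specified by a collection of *nodes*, each having a number of *ports*. The ports are paired by a uniformly random perfect matching, with loops and parallel edges allowed. Each pair is an edge and carries a *state bit*, which is not transmitted. All sums of bits are modulo 2.

Fix $p\in(0,1)$. The *balanced ensemble* $\mathcal B(p)$ of length $n$ has three types of nodes. Each has four ports, whose state bits are denoted by $v_1,\dots,v_4$. Every node of type A or B also has one transmitted *code bit* $u$.

| Type | Equations | Number of nodes |
|---|---|---|
| A | $v_1=v_2,\quad v_3=v_4,\quad u=v_1+v_3$ | $n_A=\lfloor pn\rfloor$ |
| B | $u=v_1+v_2,\quad u=v_3+v_4$ | $n_B=n-n_A$ |
| C | $v_1=v_2,\quad v_1=v_3+v_4$ | $n_C=\lfloor 2p(1-p)n\rfloor$ |

The code consists of the words of code bits that extend to a solution of all the equations.

In Forney's normal form [14], each type is a short path of repetition and parity nodes, all of degree 3. Type A is repetition–parity–repetition, type B is parity–repetition–parity, and type C is repetition–parity. Types A and B are single sections of the upper and lower accumulators of an ARA code.

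The *design dimension* is the number of variables minus the number of equations. For $\mathcal B(p)$ it equals

$$n+2(n_A+n_B+n_C)-(3n_A+2n_B+2n_C)=n_B, \tag{2}$$

so the design rate tends to $1-p$.

The iterative decoder repeatedly finds an equation with exactly one unknown term and solves it. On the BEC this is equivalent to belief propagation. Each equation is used at most once, and only those with three terms require an XOR. The number of XORs is therefore at most

$$n_A+2n_B+n_C\le (2+p-2p^2)n+1\le \tfrac{17}{8}n+1. \tag{3}$$

We also use two auxiliary components.

- A *tap node* has two ports and the equation $v_1=v_2$.
- An *auxiliary check* of degree $d$ consists of $d$ new tap nodes and one equation stating that their values sum to zero.

The ports of the tap nodes take part in the random matching. Each auxiliary check lowers the design dimension by one. An auxiliary check of degree one is called a *pilot*.

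### 2.2 Density Evolution

Suppose that the channel is the BEC($\varepsilon$) and that the messages entering a node are erased independently with probability $z$. Let $\phi_\varepsilon(z)$ be the probability that the message leaving a uniformly random port is erased, in the limit $n\to\infty$. The graph is locally a tree, so DE [15] is the recursion $z_{l+1}=\phi_\varepsilon(z_l)$.

**Lemma 1.** For all $z,\varepsilon\in[0,1]$,

$$\phi_\varepsilon(z)=z-(p-\varepsilon)\,\kappa(z)\,z(1-z),\qquad \kappa(z)=\frac{p(1+z)+(1-p)(2-z)}{1+2p(1-p)}\ge\frac23. \tag{4}$$

*Proof.* Let $f(z)$ be the outgoing erasure probability of a node, averaged over its four ports. In a node of type C, ports 1 and 2 send an erasure with probability $z(2z-z^2)$. Ports 3 and 4 do so with probability $1-(1-z)(1-z^2)$. The other cases can be read directly from the equations:

| Node | Acts as | $f(z)-z$ |
|---|---|---|
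| A, $u$ received | repetition code of length 4 | $-z(1-z)(1+z)$ |
| A, $u$ erased | two wires | $0$ |
| B, $u$ received | two wires | $0$ |
| B, $u$ erased | parity check of length 4 | $z(1-z)(2-z)$ |
| C | repetition–parity pair | $\frac12z(1-z)(2z-1)$ |

Weighting the rows by their frequencies gives

$$\big(1+2p(1-p)\big)\frac{\phi_\varepsilon(z)-z}{z(1-z)}=-p(1-\varepsilon)(1+z)+(1-p)\varepsilon(2-z)+p(1-p)(2z-1).$$

The right side is affine in $\varepsilon$, with slope $p(1+z)+(1-p)(2-z)$. At $\varepsilon=p$ it equals

$$p(1-p)\big[-(1+z)+(2-z)+(2z-1)\big]=0.$$

Finally, the numerator of $\kappa$ is at least 1 and its denominator is at most $3/2$. □

We record one consequence of this form. If $z\in(0,1)$, $b\ge0$ and $z'=z-bz(1-z)$, then

$$\frac{z'}{1-z'}=\left(1-\frac{b}{1+bz}\right)\frac z{1-z}\le\frac1{1+b}\cdot\frac z{1-z}. \tag{5}$$

### 2.3 Graph Reduction and Symmetry

Take $\varepsilon=p$, absorb the channel outputs into the graph, and contract the wires. What remains are linked pairs of degree-3 nodes. Repetition–repetition, parity–parity and mixed pairs occur in the proportions $1:1:2$. These are the proportions obtained by choosing the kind of each node with a fair coin. Thus the identity $\phi_p(z)=z$ is (1) applied twice.

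Now merge adjacent nodes of the same kind. This gives an LDPC ensemble whose degree distribution $y=\widetilde\lambda(x)$ solves $y=((x+y)/2)^2$, and the same holds for $\widetilde\rho$. Hence

$$\widetilde\lambda(x)=\widetilde\rho(x)=\left(1-\sqrt{1-x}\right)^2.$$

This is the self-matched function of [5, Eq. (53)] with $\alpha=1/2$, which was found there to be unsuitable for ARA codes. In our ensemble its unbounded degrees arise as the sizes of critical clusters, and need not be built into the graph.

Forney's duality exchanges types A and B and preserves type C. Up to rounding, the dual of $\mathcal B(p)$ is therefore $\mathcal B(1-p)$, in agreement with the symmetry of [5, Section 3].

## 3 Ensembles with Zero Gap to Capacity

We first prove the main theorem. We then show that its pilots cannot be dispensed with, and give an explicit version for larger alphabets.

### 3.1 The Binary Ensemble

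The following lemma controls where the decoder stops in a finite graph. It is proved in Appendix A. Write $\Lambda=\ln n$.

**Lemma 2.** Add to $\mathcal B(p)$ any auxiliary checks with at most $n$ tap nodes in total. Give the ports independent labels, uniform on $(0,1)$. Let $T(z)$ be the number of auxiliary checks in which exactly one tap node has both of its labels below $z$.

The matching can be generated from the labels so that, on the BEC($p$), the following holds with probability $1-O(1/n)$. There is a $z_*\in(0,1]$ such that

$$T(z_*)=O\big(z_*\sqrt{n\Lambda}+\Lambda\big),$$

and the decoder leaves $O(nz_*^2+\Lambda)$ state bits unknown.

**Theorem 1 (Zero gap).** Let $p\in(0,1)$.

1. The ensemble $\mathcal B(p)$ has asymptotic design rate $1-p$ and threshold exactly $p$. That is, DE started at any $z_0\in(0,1)$ tends to zero if and only if $\varepsilon<p$.
2. Add $\lceil\sqrt n\ln n\rceil$ pilots. With probability tending to one, the code has rate at least $1-p-o(1)$. For every $\varepsilon\le p$, its bit erasure probability under iterative decoding on the BEC($\varepsilon$) tends to zero.
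3. Decoding uses at most $\frac{17}{8}n+1$ XORs.

*Proof.* For $\varepsilon<p$, equations (4) and (5) show that each iteration divides $z/(1-z)$ by at least $1+\frac23(p-\varepsilon)$. For $\varepsilon\ge p$, equation (4) gives $\phi_\varepsilon(z)\ge z$. Together with (2), this proves part 1. Part 3 is (3).

For part 2 it suffices to take $\varepsilon=p$, since removing erasures only helps the decoder. Let $s$ be the number of pilots. The function $T$ is nondecreasing, and $T(z)$ is binomial with parameters $s$ and $z^2$. Put $\zeta=\Lambda^{-1/8}$. With probability tending to one,

$$T(\zeta)\ge\tfrac12\sqrt n\,\Lambda^{3/4}.$$

For large $n$ this exceeds the bound in Lemma 2, so $z_*<\zeta$. Hence only $o(n)$ state bits remain unknown. A code bit is recovered once the state bits at its node are known, so the bit erasure probability vanishes.

It remains to bound the actual rate. The solution space of the equations has dimension at least $n_B-s$. Two solutions with the same code bits agree on every state bit that the decoder recovers. Projecting onto the code bits therefore loses only $o(n)$ dimensions. □

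The first part of the proof also bounds the number of iterations. DE passes from $z=1-\delta$ to $z\le\eta$ in $O\big((p-\varepsilon)^{-1}\ln\frac1{\delta\eta}\big)$ steps.

### 3.2 The Need for Pilots

As for the ensembles of [4, 5], the point $z=1$ is a fixed point of DE, and the decoder must be started by a perturbation. With bounded degrees this is unavoidable, by the redundancy argument that underlies [3].

Suppose that the degrees are bounded and that, for a fixed $l$, a positive fraction of the code bits can be deduced from other code bits in $l$ iterations. Each such bit lies in a parity check on at most $w$ code bits near it in the graph, where $w$ is a constant. We can choose $cn$ of these checks with disjoint supports, for some constant $c>0$.

Each chosen check is received in full with probability at least $(1-\varepsilon)^w$, and then one received bit is redundant. The mutual information is therefore at most

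$$n(1-\varepsilon)-cn(1-\varepsilon)^w,$$

which is bounded away from capacity. Thus a bounded-degree ensemble whose DE starts by itself always has a positive gap.

### 3.3 Explicit Codes from Cubic Graphs

Over a field $\mathbb F_q$ with $q\ge3$, one type of node suffices. Fix $\omega\in\mathbb F_q\setminus\{0,1\}$ and a cubic graph with $n$ vertices. In the manner of Tanner [16], place a state symbol on each edge and a code symbol $u$ at each vertex. At each vertex, require

$$(v_1,v_2,v_3,u)\in\{(x,\ y,\ x+y,\ x+\omega y):x,y\in\mathbb F_q\}. \tag{6}$$

Any two of these four symbols determine the others, and the decoder applies this rule repeatedly. A vertex acts as a repetition node when $u$ is received, and as a parity node when $u$ is erased. So the channel itself tosses the coin of Section 2.3.

**Theorem 2 (Explicit codes).** Take any sequence of cubic graphs with girth $g\to\infty$, and put $D=\lfloor\sqrt g\rfloor$. Choose a maximal set of edges at pairwise distance greater than $D$ in the line graph, and set their symbols to zero. The resulting codes have rate at least $\frac12-o(1)$. On the $q$-ary erasure channel with any erasure probability $\varepsilon<\frac12$, their symbol erasure probability under iterative decoding tends to zero.

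*Proof.* The balls of radius $\lfloor D/2\rfloor$ around the chosen edges are disjoint, and each contains at least $2^{\lfloor D/2\rfloor}$ edges. So $o(n)$ edges are chosen, and the design dimension is $\frac32n+n-2n-o(n)$. Every component contains a chosen edge. The code symbols therefore determine all the state symbols, and the bound on the rate follows.

Let $z_l$ be the largest erasure probability of a message after $l\le g/3$ iterations. In this range the computation graphs are trees, so

$$z_{l+1}\le(1-\varepsilon)z_l^2+\varepsilon(2z_l-z_l^2)=z_l-(1-2\varepsilon)z_l(1-z_l).$$

Given a message, move $D+1$ edges upstream from it. By maximality, a chosen edge lies within distance $D$ of the edge reached. This chosen edge is also upstream of the message, at distance at most $2D+1$. The message is known if all code symbols on the connecting path are received. Hence $z_{2D+1}\le1-2^{-2D-1}$.

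Applying (5) with $b=1-2\varepsilon$ gives

$$z_{\lfloor g/3\rfloor}\le 2^{2D+1}(2-2\varepsilon)^{-(\lfloor g/3\rfloor-2D-1)}\longrightarrow0.$$

A code symbol is recovered once two of its edges are known. □

With $q=4$, the theorem applies to the erasure of packets of any even number of bits.

## 4 Finite-Length Codes with Linear-Time Encoding

Theorem 1 concerns bit erasures and says nothing about encoding. Both points can be settled by adding $o(n)$ edges to the Tanner graph.

### 4.1 The Modified Ensemble

Let $I$ be the largest integer with $2^I\le\sqrt n/\Lambda^2$, and let $g=\lceil\Lambda/4\rceil$. We add three families of equations to $\mathcal B(p)$.

- **(a)** For each $i=0,\dots,I$, add $s_i=\lceil2^{-i}\sqrt n\,\Lambda\rceil$ auxiliary checks of degree $4^i$. Note that $s_i\ge\Lambda^3$.
- **(b)** Add $\lceil\sqrt{n/\Lambda}\,\rceil$ auxiliary checks of degree $\lceil\sqrt n\,\rceil$.
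- **(c)** After drawing the matching, set one state bit to zero on each cycle of length less than $g$. Cycles are taken in the multigraph whose vertices are the nodes, including the tap nodes.

Families (a) and (b) have $O(\sqrt n\,\Lambda)$ checks and $O(n/\sqrt\Lambda)$ tap nodes in total. Family (a) keeps the decoder running, much as the extra mass in Luby's robust soliton distribution does [12]. The other two families remove the last few erasures, as the next lemma shows. It is proved in Appendix B.

**Lemma 3.** With probability $1-O(n^{-1/5})$, family (c) has at most $\sqrt n$ equations. On the BEC($p$), the probability that the decoder leaves between 1 and $\Lambda^5$ state bits unknown is $e^{-\Omega(\sqrt\Lambda)}$.

### 4.2 Performance and Complexity

**Theorem 3 (Finite length).** Fix $p\in(0,1)$. There are systematic binary linear codes of length $n+O(\sqrt n\ln^2n)$ with the following properties.

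1. The rate is at least $1-p-O(n^{-1/2}\ln^2n)$.
2. The block erasure probability under iterative decoding on the BEC($p$) tends to zero.
3. Encoding and decoding each use at most $(2+p-2p^2+o(1))n$ XORs.

*Proof.* We first show that decoding succeeds in the modified ensemble. Consider a check of degree $d=4^i$ in family (a). Let $E$ be the event that one of its taps has both labels below $2^{-i-1}$, while no other tap has both labels below $2^{-i}$. Then

$$\Pr(E)=d\cdot\frac1{4d}\left(1-\frac1d\right)^{d-1}\ge\frac1{4e}.$$

On $E$, the check is counted in $T(z)$ for every $z\in[2^{-i-1},2^{-i}]$. Different checks are independent. By the Chernoff bound, with probability $1-O(1/n)$,

$$T(z)\ge\frac{s_i}{20}\ge\frac1{20}\max\left\{z\sqrt n\,\Lambda,\ \Lambda^3\right\}$$

for all $i\le I$ and all $z\in[2^{-i-1},2^{-i}]$. For large $n$ this exceeds the bound in Lemma 2. Therefore

$$z_*<2^{-I-1}<\Lambda^2/\sqrt n,$$

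and only $O(\Lambda^4)$ state bits remain unknown. Family (c) can only reduce this number. By Lemma 3, the average block erasure probability is $e^{-\Omega(\sqrt\Lambda)}$.

By Markov's inequality, we may fix a graph whose failure probability is $e^{-\Omega(\sqrt\Lambda)}$ and whose family (c) has at most $\sqrt n$ equations. Its design dimension is $(1-p)n-O(\sqrt n\,\Lambda)$.

For encoding we reuse a decoding schedule, following Richardson and Urbanke [17]. Choose an erasure pattern on which decoding succeeds and whose number $k$ of received positions is within $\sqrt n\,\Lambda$ of $(1-p)n$. Such a pattern exists, because both properties hold with probability tending to one. Put the information bits in these $k$ positions and run the schedule.

The schedule computes each remaining variable from a separate equation. The number of unused equations is $k$ minus the design dimension, which is $O(\sqrt n\,\Lambda)$. The unused equations may be violated. To each of them we add a new variable, its syndrome, and we transmit this variable $\lceil\ln n/\ln(1/p)\rceil$ times.

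The result is a systematic linear code of dimension $k$ and length $n+O(\sqrt n\,\Lambda^2)$. With probability $1-O(\Lambda/\sqrt n)$, a copy of every syndrome is received. The decoder then succeeds on every pattern on which it succeeded before.

Both algorithms use each equation at most once, so part 3 follows from (3). □

A vanishing block error probability requires a gap of larger order than $n^{-1/2}$ for every code and decoder [18]. The gap in Theorem 3 is thus optimal up to the logarithmic factor.

## 5 General Binary Memoryless Symmetric Channels

Identity (1) holds for the entropies of arbitrary messages. This allows the ensemble to be adapted to noisy channels without knowing the channel.

### 5.1 Preliminaries

We identify a BMS channel with its symmetric message density $\mathsf a$, and write $H(\mathsf a)$ for one minus its capacity. The operations at repetition and parity nodes are denoted by $\circledast$ and $\boxtimes$.

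We use the following standard facts [15, Chapter 4], [6].

- Symmetric densities form a compact metric space, on which $H$, $\circledast$ and $\boxtimes$ are continuous.
- DE started from uninformative messages is monotone, and it converges to a fixed point.
- The error probability of $\mathsf a$ is at most $H(\mathsf a)/2$.

Define $\mathsf N(\mathsf a)=\frac12(\mathsf a\circledast\mathsf a)+\frac12(\mathsf a\boxtimes\mathsf a)$. The next lemma is a form of Arıkan's polarization argument [10].

**Lemma 4.** For every $\mathsf a$ we have $H(\mathsf N(\mathsf a))=H(\mathsf a)$. If $\mathsf N(\mathsf a)=\mathsf a$, then $\mathsf a$ is an erasure channel.

*Proof.* View $\mathsf a$ as a mixture of binary symmetric channels, and draw two independent components with entropies $h_1$ and $h_2$. A parity node produces a binary symmetric channel of entropy $h^-\ge\max(h_1,h_2)$. The inequality is strict when $h_1,h_2\in(0,1)$. By the chain rule, a repetition node produces a mixture with mean entropy $h_1+h_2-h^-$. This proves the first claim.

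By Jensen's inequality, $\mathsf N$ increases the second moment of the component entropy by at least

$$\tfrac12\,\mathbb E\left[(h^-)^2+(h_1+h_2-h^-)^2-h_1^2-h_2^2\right]=\mathbb E\left[(h^--h_1)(h^--h_2)\right].$$

At a fixed point this quantity vanishes, which forces $h_1\in\{0,1\}$ almost surely. □

### 5.2 A Universal Family

Let $\mathcal B(p,\theta,\delta)$ be obtained by adding nodes to $\mathcal B(p)$ in the following proportions.

- A fraction $1-\theta$ of all ports belongs to three-port nodes. Half of these are repetition nodes and half are parity nodes.
- A fraction $\theta\delta$ belongs to pilots.
- The remaining fraction $\theta(1-\delta)$ belongs to the nodes of types A, B and C.

A three-port repetition node changes the design dimension by $-\frac12$, and a parity node changes it by $+\frac12$. There are at most $3\delta n/(1-\delta)$ pilots. For $\delta\le\frac14$, the design rate is therefore at least $1-p-4\delta$.

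**Theorem 4 (Universality).** Let $p\in(0,1)$, $0<\delta\le\frac14$ and $\eta>0$. For every sufficiently small $\theta>0$, the ensemble $\mathcal B(p,\theta,\delta)$ has asymptotic rate at least $1-p-4\delta$. On every BMS channel of capacity at least $1-p$, its bit error probability under belief propagation is at most $\eta$, in the limit of large length followed by many iterations.

*Proof.* On the noiseless channel, (1) and (4) give $z_{l+1}\le(1-\theta\delta)z_l$. So the code bits determine all but $o(n)$ state bits. The claim on the rate follows as in Theorem 1.

Let $\mathsf c$ be the channel density. Let $\mathsf G(\mathsf a,\mathsf c)$ be the average outgoing density of the nodes of types A, B and C, when the incoming density is $\mathsf a$. Write $\Delta_\infty$ for the density of a known bit. The limit of DE satisfies

$$\mathsf a=(1-\theta)\,\mathsf N(\mathsf a)+\theta(1-\delta)\,\mathsf G(\mathsf a,\mathsf c)+\theta\delta\,\Delta_\infty. \tag{7}$$

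Take entropies, apply Lemma 4, and divide by $\theta$. This gives

$$H(\mathsf a)=(1-\delta)\,H\big(\mathsf G(\mathsf a,\mathsf c)\big). \tag{8}$$

We claim that $H(\mathsf a)\le\eta$ for all small $\theta$, uniformly over channels with $H(\mathsf c)\le p$. Otherwise there are $\theta_j\to0$, channels $\mathsf c_j$ and solutions $\mathsf a_j$ of (7) with $H(\mathsf a_j)>\eta$. By compactness, we may assume that $\mathsf a_j\to\mathsf a$ and $\mathsf c_j\to\mathsf c$. The limit satisfies (8), and (7) gives $\mathsf a=\mathsf N(\mathsf a)$. By Lemma 4, $\mathsf a$ is a BEC($z$), with $z\ge\eta$.

When all incoming messages are of erasure type, the value at a port is either known, or unconstrained, or equal to the code bit plus known bits. The outgoing entropies in these three cases are $0$, $1$ and $H(\mathsf c)$. These are also the outgoing erasure probabilities on the BEC with $\varepsilon=H(\mathsf c)$. Hence

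$$H\big(\mathsf G(\mathsf a,\mathsf c)\big)=\phi_{H(\mathsf c)}(z)\le z.$$

Now (8) gives $z\le(1-\delta)z$, a contradiction.

Finally, each code bit is the sum of two state bits. Its extrinsic entropy is thus at most $2H(\mathsf a)$, and its error probability is at most $\eta$. □

The graph has $O(1/\theta)$ edges per code bit. Theorem 4 therefore does not give bounded complexity as the gap vanishes.

## 6 Summary and Conclusions

Table 1 lists the design parameter that must diverge for the gap to vanish under iterative decoding on the BEC.

| Construction | Average degree | Maximal degree | Diverging parameter |
|---|---|---|---|
| LDPC [1, 2] | unbounded | unbounded | degrees |
| Non-systematic IRA, ARA [4, 5] | bounded | unbounded | truncation depth |
| Coupled LDPC [6] | unbounded | unbounded | degrees and coupling |
| Coupled MacKay-Neal [7, 8] | bounded | bounded | coupling width and length |
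| Balanced ensemble | 3 | 3 | none |

Table 1: Capacity-achieving constructions for the BEC. The last row refers to the normal graph.

Two questions remain open. The first is whether a fixed ensemble can have zero gap on a channel with errors, such as the binary symmetric channel. The second is whether zero gap is possible for the lifts of a single binary protograph. Our binary ensemble mixes its node types at random, and the local code (6), which avoids this mixing, has no binary counterpart.

## Appendix A. Proof of Lemma 2

We adapt the exploration method of Janson and Luczak [19]. Let $M$ be the number of ports, so that $4n\le M\le8n$. Put $\Delta(z)=z\sqrt{n\Lambda}+\Lambda$.

### A.1 Exposing the Matching

Call a port *determined* once the decoder can deduce its value from the channel outputs, the equations, and the edges exposed so far.

In step $j$, select an unpaired port by a fixed rule that does not inspect the labels, choosing a determined port whenever one exists. Pair it with the remaining unpaired port of largest label. Call this label $z_j$, and set $z_0=1$.

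Given the channel outputs and the first $j-1$ steps, the labels of the unpaired ports are independent and uniform on $(0,z_{j-1})$. Consequently, the matching is uniform and independent of the channel. Moreover, the ratios $z_j/z_{j-1}$ are independent, with

$$\Pr(z_j/z_{j-1}\le x)=x^{M-2j+1}. \tag{A.1}$$

Let $J$ be the first step after which no unpaired port is determined, and put $z_*=z_J$. At that time the decoder knows all paired ports. These include every port with label at least $z_*$.

For $z\in(0,1]$, imagine revealing exactly the ports with label at least $z$. Let each node use only its own equations and its channel output, and let $U(z)$ be the number of ports left unknown. Each check counted in $T(z)$ determines two of these ports. Therefore

$$M-2J\le U(z_*)-2T(z_*). \tag{A.2}$$

### A.2 Two Concentration Estimates

The quantity $U(z)$ is nondecreasing in $z$. It is a sum of independent terms in $[0,4]$, one for each node. A port is counted when its label is below $z$ and its outgoing message is an erasure. By Lemma 1 at $\varepsilon=p$,

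$$\mathbb E\,U(z)=Mz^2+O(1),$$

where the error term comes from rounding the numbers of nodes. The variance is at most $4\,\mathbb E\,U(z)$.

Apply Bernstein's inequality at the points where $Mz^2$ is an integer, and use monotonicity between them. With probability $1-O(1/n)$,

$$U(z)\le Mz^2+O(\Delta(z))\qquad\text{for all }z. \tag{A.3}$$

Next, let $V_j$ be the $j$-th largest of $M/2$ independent uniform variables, and set $V_0=1$. The ratios $V_j/V_{j-1}$ are independent, with distribution functions $x^{M/2-j+1}$. By (A.1), the ratio $z_j^2/z_{j-1}^2$ has distribution function $x^{M/2-j+1/2}$. We may therefore couple the two sequences so that $z_j^2\le V_j$ for all $j$.

By the Chernoff bound on the same grid, the following holds with probability $1-O(1/n)$. For every $z$, at least $Mz^2/2-O(\Delta(z))$ of the uniform variables lie below $z^2$. At most $M/2-j$ of them lie below $z_j^2$. Hence

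$$M-2j\ge Mz_j^2-O(\Delta(z_j))\qquad\text{for all }j. \tag{A.4}$$

Combining (A.2)–(A.4) gives $T(z_*)=O(\Delta(z_*))$. The number of unknown state bits is at most $U(z_*)$, which is $O(nz_*^2+\Lambda)$ by (A.3). □

## Appendix B. Proof of Lemma 3

For large $n$, the number of ports satisfies $4n\le M\le7n$.

### B.1 Short Cycles

Every node has at most four ports. The expected number of cycles of length $j<g$ is thus at most $(3M)^j/(M-2j)^j=O(3^j)$. The sum over $j<g$ is $O(3^g)=O(n^{0.28})$. Markov's inequality gives the first assertion.

### B.2 Small Stopping Sets

We use a first-moment count of stopping sets, as in [20]. Call a set of ports of one node *stuck* if none of them is determined by the remaining ports and the channel output of that node.

Suppose that the decoder stops with a nonempty set $S$ of unknown edges. The ports of $S$ form a stuck set at every node, and no stuck set has size one. So $S$ contains a cycle. By (c), this cycle has length at least $g$, and hence $|S|\ge g$. In addition, no check in family (b) has exactly one of its taps in $S$.

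For a node $\nu$, let $P_\nu(x)$ be the size enumerator of its stuck sets, averaged over the channel. For $x\le1$,

$$P_\nu(x)=1+m_\nu x^2+O(x^3).$$

Counting stuck pairs gives $m_A=2p$, $m_B=2+4p$ and $m_C=1$. For a tap node, $m_\nu=1$. Since

$$p\,m_A+(1-p)\,m_B+2p(1-p)\,m_C=2\big(1+2p(1-p)\big),$$

the sum of $m_\nu$ over the nodes of types A, B and C is half their number of ports, up to $O(1)$. The same holds for the taps of family (a), whose checks we ignore.

We treat a check of family (b), together with its $d=\lceil\sqrt n\,\rceil$ taps, as a single unit. For $dx^2\le1$, its enumerator is

$$(1+x^2)^d-dx^2\le\exp(d^2x^4).$$

These units contain at least $2n/\sqrt\Lambda$ ports and contribute no quadratic term. With $\tau=1/(4\sqrt\Lambda)$, the product of all the enumerators is therefore at most

$$\exp\Big(\tfrac12(1-\tau)Mx^2+O(nx^3)+O(n^{3/2}x^4)\Big).$$

For $j\le\Lambda^5$, take $x^2=2j/M$. The expected number of sets of $2j$ ports that meet all these local conditions is at most

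$$(M/2j)^j\,e^{(1-\tau)j+o(1)}.$$

A given set of $2j$ ports is matched within itself with probability

$$\frac{(2j-1)!!}{(M-1)(M-3)\cdots(M-2j+1)}\le\big(\sqrt2+o(1)\big)\left(\frac{2j}{eM}\right)^j.$$

Thus the expected number of possible sets $S$ with $j$ edges is at most $2e^{-\tau j}$. Summing over $g\le j\le\Lambda^5$ gives $O(\tau^{-1}e^{-\tau g})=e^{-\Omega(\sqrt\Lambda)}$. □
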